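\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage,lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\IR}{IR}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AM}{\mathsf{A}}
\newcommand{\FM}{\mathsf{F}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

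\title[Optimal local models]{Optimal local models of quasi-unipotent $p$-adic differential modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how small the connection matrix of a quasi-unipotent differential module over the Robba ring can be made on an annulus $s\le|t|<1$. If the highest ramification break is $b>0$ and $s\in p^{\Q}$, the minimum over all models and finite coefficient extensions is $p^{-1/(p-1)}\min_{m\ge0}p^{-m}s^{-bp^m}$. It is independent of the rank and is attained by a single basis on the whole annulus. For $s>p^{-p/((p-1)b)}$ it is attained over the original coefficient field, up to a factor of at most $p$. These are exactly the radii for which a prescribed Frobenius structure extends to a model. The results give sharp forms of Belvotagi's uniformity theorems and settle the question on global bases left open there.
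\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
An overconvergent $F$-isocrystal on a curve gives rise, at each point of the boundary, to a differential module with Frobenius structure over the Robba ring. Such a module is quasi-unipotent by the local monodromy theorem of Andr\'e, Kedlaya and Mebkhout \cite{And02,Ked04,Meb02}. By definition it lives on an annulus of unspecified width. To work with many such modules at once, one needs to know how wide the annulus can be taken and how large the connection is on it.

Belvotagi \cite[Theorems~A and~B]{Bel26} proved that both quantities are controlled by the rank $r$, the highest break $b$ and the residue characteristic $p$. There are constants $s(r,b,p)$ and $N(r,b,p)$ such that the module has a model on $s\le|t|<1$ which, on each circle, admits a basis with connection matrix of norm at most $N$. The model can be chosen to carry a prescribed Frobenius structure. The constants come from a recipe involving covers of degree up to $r(p^{2r}-1)$, and the bases on different circles are unrelated. Whether one basis can serve on the whole annulus, even with worse constants, is left open in \cite[Remark~6.3.2]{Bel26}.

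Theorem~\ref{thm:A} provides such a basis, removes the dependence on the rank, and finds the best value of $N$ for each inner radius. Theorem~\ref{thm:B} finds the exact annulus to which a Frobenius structure extends. Both answers are sharp for each individual module.

In earlier work, Kedlaya bounded the highest break from above in terms of the inner radius of a Frobenius model \cite[Proposition~6.4.1]{Ked05}. Theorem~\ref{thm:B} shows that the break and the maximal annulus determine each other. Small connection matrices near the outer boundary, without a rate, appear in \cite[Lemma~6.1.3]{Ked05}. In rank one there are the explicit models of Matsuda and Pulita \cite{Mat95,Pul07}. Christol and Mebkhout constructed models on the punctured disc and asked for one whose formal and $p$-adic irregularities agree \cite[4.2-7 and 5.0-14]{CM01}; see also \cite{Gao25}. One of our intermediate steps, Proposition~\ref{prop:disc}, is an analytic statement of that kind.

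\subsection{Setup and notation}
As in \cite{Bel26}, the coefficient field $K$ is complete and discretely valued of mixed characteristic $(0,p)$, its residue field $k$ is perfect, and $|p|=p^{-1}$. Let $\varpi$ be a uniformizer, so that $|\varpi|^{-1}\le p$. The field $K$ is finite over $C=\operatorname{Frac}W(k)$. Put
\[
 \omega=p^{-1/(p-1)}.
\]
For an interval $I\subseteq(0,1)$, let $A(I)$ be the annulus $|t|\in I$. Vector bundles on $A(I)$ are free; see \cite{Laz62} and \cite[Section~3.4]{Ked05}. The Robba ring $\RR=\RR_K$ is the union of the rings of analytic functions on the annuli $A[s,1)$. We write $|\cdot|_\rho$ for the Gauss norm of radius $\rho$, extended to matrices by taking the maximum over the entries, and $F_\rho$ for the corresponding completion of $K(t)$.

On a differential module, $\partial$ is the action of $d/dt$ and $D=t\partial$ is the action of $\delta=t\,d/dt$. The \emph{connection matrix} of a basis is the matrix of $D$.

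A finite Galois extension $E/k((t))$ lifts canonically to a finite \'etale Galois extension $S_E$ of $\RR_C$ \cite[Section~3.5]{Ked05}. A differential module over $\RR_K$ is \emph{quasi-constant} if it is trivial over some $S_E\otimes_CK$. It is \emph{quasi-unipotent} if it is a successive extension of trivial modules over such a ring. By Matsuda's theorem \cite{Mat02}, \cite[Theorem~4.6.6]{Ked05}, a quasi-unipotent module has the form
\begin{equation}\label{eq:matsuda}
 M\simeq\bigoplus_i M_i\otimes U_i,
\end{equation}
where $M_i$ is irreducible and quasi-constant and $U_i$ has a constant nilpotent connection matrix. The \emph{breaks} of $M$ are the upper-numbering breaks of the inertia representations of the $M_i$, and $b(M)$ is the largest of them.

\begin{definition}[{\cite[Section~1.1]{Bel26}}]
A \emph{model} of $M$ is a differential module on an annulus $A[s,1)$ or $A(s,1)$ whose extension to $\RR$ is identified with $M$. We call $M$ \emph{$(s,N)$-bounded} if it has a model on $A[s,1)$ whose restriction to each circle $|t|=\rho$ has a basis with connection matrix $\AM_\rho$ satisfying $|\AM_\rho|_\rho\le N$. If these bases are the restrictions of one basis on $A[s,1)$, we have a \emph{global-basis $(s,N)$-witness}.
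\end{definition}

\subsection{Main results}
For $b>0$ and $0<s<1$, put
\[
 N_b(s)=\omega\min_{m\ge0}p^{-m}s^{-bp^m},\qquad
 s_b=\omega^{p/b}=p^{-p/((p-1)b)},
\]
and put $s_0=0$. The function $N_b$ is continuous and decreasing. It equals $\omega s^{-b}$ for $s\le\omega^{1/b}$, and it takes the value $p^{-m}$ at $s=\omega^{1/(bp^m)}$ for every $m\ge-1$.

\begin{maintheorem}[Optimal differential models]\label{thm:A}
Let $b>0$ be rational, let $s\in(0,1)\cap p^{\Q}$, and let $M$ be a quasi-unipotent module over $\RR_K$, of any rank, with $b(M)\le b$.
\begin{enumerate}
\item After a finite extension of $K$, the module $M$ has a global-basis $(s,N_b(s))$-witness.
\item If $s>s_b$, then $M$ has a global-basis $(s,|\varpi|^{-1}N_b(s))$-witness over $K$ itself. If in addition $s\in|K^\times|$, it has a global-basis $(s,N)$-witness over $K$ for every $N\in|K^\times|$ with $N\ge N_b(s)$.
\item If $b(M)=b$ and $M$ is $(s,N)$-bounded over some finite extension of $K$, even with bases depending on the radius, then $N\ge N_b(s)$.
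\end{enumerate}
\end{maintheorem}

In particular, \cite[Theorem~A]{Bel26} holds over $K$, with a global basis, for the constants
\[
 s=p^{-1/(p(p-1)b)},\qquad N=1.
\]

Now suppose that $K$ carries an isometric automorphism $\sigma_K$ lifting the $p$-power map of $k$, and extend it to $\sigma$ by $\sigma(t)=t^p$. Let $\Phi:\sigma^*M\to M$ be a horizontal isomorphism. A \emph{$(\sigma,\nabla)$-model} of $(M,\Phi)$ on $A[s,1)$ is a model $\EE$ for which $\Phi$ extends to an isomorphism $\sigma^*\EE\to\EE$ on $A[s^{1/p},1)$. The definition on open annuli is the same.

\begin{maintheorem}[The exact Frobenius annulus]\label{thm:B}
Let $(M,\Phi)$ have highest break $b>0$. It has a $(\sigma,\nabla)$-model on $A[s,1)$ if and only if
\[
 s>p^{-p/((p-1)b)}.
\]
This model is unique. For $s\in p^{\Q}$, the witnesses in Theorem~\ref{thm:A}(2) can be taken on it.
\end{maintheorem}

\subsection{Strategy of proof}
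We work with generic radii of convergence. At radius $\rho$, the intrinsic radius of any model of $M$ is at most $\rho^{b(M)}$. We call the model \emph{extremal} if equality holds throughout.
\begin{enumerate}
\item A small connection matrix forces a large intrinsic radius. This gives the lower bound; see Section~\ref{sec:radii}.
\item Frobenius antecedents enlarge a Frobenius model until the inner radius reaches $s_b$, and convexity prevents any further extension. Applied to $S_E$, this gives extremal models over $K$ on $A(s_b,1)$; see Section~\ref{sec:frob}.
\item An extremal model extends across $t=\infty$ to a disc. On the disc, a basis adapted to the boundary circle is controlled at all other radii by the maximum principle; see Section~\ref{sec:bases}.
\item To pass the radius $s_b$, we alternate rank-one twists with a local Fourier transform that lowers the $p$-adic valuation of the rank; see Section~\ref{sec:disc}.
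\end{enumerate}
Section~\ref{sec:assembly} combines these steps and states what remains open.

\section{Radii of convergence and connection norms}\label{sec:radii}
This section collects the results on radii that we use and compares them with the norm of $D$.

\subsection{Standard results}
Let $V$ be a nonzero differential module of dimension $r$ over $F_\rho$. Let $\mathsf G_n$ be the matrix of $\binom Dn=t^n\partial^n/n!$ on a basis. The \emph{intrinsic radius} is given by
\begin{equation}\label{eq:IR}
 \IR(V)^{-1}=\frac{\rho\,|\partial|_{\mathrm{sp}}}{\omega}
 =\lim_n\left|\binom Dn\right|^{1/n}
 =\max\Bigl\{1,\limsup_n|\mathsf G_n|_\rho^{1/n}\Bigr\}.
\end{equation}
The \emph{subsidiary radii} $\eta_1\le\dots\le\eta_r$ are the intrinsic radii of the Jordan--H\"older factors, each repeated according to its dimension. Thus $\eta_1=\IR(V)$. We call $V$ \emph{pure} if they are all equal. For $\EE$ on an annulus, write $\IR(\EE,\rho)=\IR(\EE\otimes F_\rho)$.

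A lower bound for $\IR$ passes to sums, subquotients, duals and tensor products. The radii are unchanged by coefficient extension. Let $f_n$ be the $K$-linear map $t\mapsto t^n$. If $p\nmid n$, then $\IR(f_{n*}\EE,\rho^n)=\IR(\EE,\rho)$. For these facts see \cite[Chapters~6, 9 and~10]{Ked22}. We also need the following theorems.

\begin{enumerate}[label=(R\arabic*),leftmargin=*,itemsep=4pt]
\item\label{R:cyclic} \emph{Small radii} \cite{CD94}, \cite[Corollary~6.5.4]{Ked22}. Let $v$ be a cyclic vector of $V$, and let $P$ be the monic polynomial of degree $r$ with $P(\partial)v=0$. The absolute values of the roots of $P$ that exceed $\rho^{-1}$ are the numbers $\omega/(\rho\eta_i)$ with $\eta_i<\omega$.
\item\label{R:convex} \emph{Convexity} \cite[Theorem~11.3.2]{Ked22}. On an annulus, each sum $-\sum_{j\le i}\log\eta_j$ is a continuous convex function of $-\log\rho$.
\item\label{R:split} \emph{Decomposition} \cite[Section~12.4]{Ked22}. If such a sum is affine on an open annulus and $\eta_i<\eta_{i+1}$ throughout, the module is the direct sum of one with radii $\eta_1,\dots,\eta_i$ and one with the remaining radii.
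\item\label{R:ante} \emph{Antecedents} \cite{CD94}, \cite[Section~10.4]{Ked22}. If $\EE$ has $\IR>\omega$ on $A(I)$, there is a module $\EE_1$ on $A(I^p)$ with $\IR>\omega^p$ and an isomorphism $f_p^*\EE_1\simeq\EE$. These data are unique up to unique isomorphism and functorial in $\EE$. The subsidiary radii of $\EE_1$ at $\rho^p$ are the $p$th powers of those of $\EE$ at $\rho$. The same holds over $F_\rho$.
\item\label{R:breaks} \emph{Breaks} \cite[Theorem~5.4.10 and Corollary~5.4.11]{Ked05}. For $\rho$ near $1$, the subsidiary radii of a quasi-unipotent module are the numbers $\rho^{b_i}$, where the $b_i$ are its breaks. An irreducible module of rank $r$ has a single break $b$, and $rb\in\Z$.
\end{enumerate}

\subsection{The lower bound}
\begin{lemma}\label{lem:extremal}
Every model $\EE$ of a quasi-unipotent module $M$ satisfies $\IR(\EE,\rho)\le\rho^{b(M)}$. If $\EE$ is extremal and $M$ is irreducible, then $\EE$ is pure at every radius.
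\end{lemma}
\begin{proof}
Put $b=b(M)$ and $x=-\log\rho$. The convex function $-\log\eta_1$ equals $bx$ for small $x$, so it is at least $bx$ everywhere. If $M$ is irreducible of rank $r$, the same argument gives $-\sum_j\log\eta_j\ge rbx$. For an extremal model each term of this sum is at most $bx$, so each equals $bx$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $\EE$ be a model on $A[s,1)$ of a quasi-unipotent module with highest break $b>0$. The connection matrix $\AM$ of any basis of $\EE\otimes F_s$ satisfies $|\AM|_s\ge N_b(s)$.
\end{proposition}
\begin{proof}
Suppose $|\AM|_s\le N$ with $N>0$. The matrix of $\partial$ is $\AM/t$, and the Leibniz rule gives
\[
 n\mathsf G_n=\sum_{i+j=n-1}\mathsf G_j\,\frac{t^{i+1}}{i!}\frac{d^i}{dt^i}\Bigl(\frac{\AM}{t}\Bigr).
\]
Hence $|\mathsf G_n|_s\le N|n|^{-1}\max_{j<n}|\mathsf G_j|_s$, and therefore
\[
 |\mathsf G_n|_s\le\prod_{j=1}^n\max\{1,N/|j|\}.
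\]
Let $q\ge1$ be the least power of $p$ with $qN\ge1$. Only multiples of $q$ contribute to the product. With $h=\lfloor n/q\rfloor$, it equals $(qN)^h/|h!|$, which is at most $(qN/\omega)^{n/q}$. By \eqref{eq:IR} and Lemma~\ref{lem:extremal},
\[
 s^{-b}\le\IR(\EE,s)^{-1}\le(qN/\omega)^{1/q}.
\]
Thus $N\ge\omega q^{-1}s^{-bq}\ge N_b(s)$.
\end{proof}

\subsection{Norms defined by cyclic vectors}
Put $\lambda(V)=\max\{1,\omega/\IR(V)\}$, and write $\lambda(\EE,\rho)=\lambda(\EE\otimes F_\rho)$. The following norms are those of \cite[Section~6.5]{Ked22}.

\begin{lemma}\label{lem:norm}
Let $v$ be a cyclic vector of $V$ and let $\lambda\ge\lambda(V)$. Give $V$ the norm
\[
 \Bigl|\sum_{i<r}g_i\partial^iv\Bigr|=\max_i|g_i|_\rho(\lambda/\rho)^i.
\]
\begin{enumerate}
\item The operator norm of $D$ is at most $\lambda$.
\item If $\lambda=\lambda(V)>1$, then $|D^n|=\lambda^n$ for all $n\ge0$. Consequently $\lambda(V)=\max\{1,|D|_{\mathrm{sp}}\}$ for every $V$.
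\item If $\lambda=\lambda(V)>1$ and $V$ is pure, then $D$ is bijective and $|Dw|=\lambda|w|$ for all $w\in V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\mu=\lambda/\rho$ and write $\partial^rv=\sum_{i<r}a_i\partial^iv$. By \ref{R:cyclic}, $|a_i|_\rho\le\mu^{r-i}$. The operator $\partial$ is the sum of the linear companion map, of norm at most $\mu$, and differentiation of coordinates, of norm $\rho^{-1}\le\mu$. This proves (1).

In (2), the operator $t^n\partial^n=D(D-1)\cdots(D-n+1)$ has norm at least $(\rho|\partial|_{\mathrm{sp}})^n=\lambda^n$. It differs from $D^n$ by an operator of norm less than $\lambda^n$.

In (3), one has $|a_0|_\rho=\mu^r$. The companion map is then bijective and multiplies all norms by $\mu$. Adding an operator of norm $\rho^{-1}<\mu$ preserves both properties.
\end{proof}

\begin{lemma}\label{lem:perturb}
Let $\EE$ be a differential module on $A(I)$, with $I$ compact, and let $\AM$ be the connection matrix of a basis. There is $\varepsilon>0$ with the following property. If $\rho\in I$ and $V'$ is a module over $F_\rho$ with connection matrix $\AM'$ satisfying $|\AM'-\AM|_\rho<\varepsilon$, then $\lambda(V')=\lambda(\EE,\rho)$.
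\end{lemma}
\begin{proof}
Choose one cyclic vector over the field of meromorphic functions on $A(I)$. At each $\rho$, use the norm of Lemma~\ref{lem:norm} with $\lambda=\lambda(\EE,\rho)$. The Gauss norms of the change-of-basis matrix and its inverse are continuous in $\rho$, and so is $\lambda$. These norms are therefore equivalent to the coordinate norms, uniformly on $I$. For small $\varepsilon$, the perturbed operator $D'$ satisfies $|D'-D|<1$. Then $|D'|\le\lambda$, and if $\lambda>1$ we have $|D'^n|=|D^n|=\lambda^n$. Apply Lemma~\ref{lem:norm}(2).
\end{proof}

\section{The Frobenius annulus}\label{sec:frob}
We construct the largest Frobenius model. We then use it to obtain extremal models over an arbitrary coefficient field.

\subsection{Existence and uniqueness}
The first lemma is Dwork's argument, in the form used in \cite[Section~6.1]{Bel26}.

\begin{lemma}\label{lem:dwork}
Let $\EE_1,\EE_2$ be $(\sigma,\nabla)$-models on $A[s,1)$. Every horizontal map between their extensions to $\RR$ is defined on $A[s,1)$.
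\end{lemma}
\begin{proof}
Choose bases, with Frobenius matrices $\FM_1,\FM_2$. Let $Q_1,\dots,Q_d$ be the matrices of a $K$-basis of the horizontal maps. Each $\FM_2\sigma(Q_j)\FM_1^{-1}$ is a $K$-linear combination of the $Q_i$. If all $Q_i$ converge on $A[\rho,1)$, then $\sigma(Q_j)$ converges on $A[\max\{\rho,s^{1/p}\},1)$. Thus $Q_j$ converges on $A[\max\{\rho^p,s\},1)$, and we iterate.
\end{proof}

\begin{proposition}\label{prop:frobexists}
Every $(M,\Phi)$ with highest break $b\ge0$ has an extremal $(\sigma,\nabla)$-model on $A(s_b,1)$.
\end{proposition}
\begin{proof}
Since $\sigma_K$ is an isometric automorphism, \ref{R:ante} holds with $\sigma$ in place of $f_p$. Let $\EE$ be an extremal $(\sigma,\nabla)$-model on $A(s,1)$, where $s^b\ge\omega$. It has an antecedent $\EE_1$ on $A(s^p,1)$, and $\IR(\EE_1,\rho)=\rho^b$. On $A(s,1)$, both $\EE_1$ and $(\EE,\Phi)$ are antecedents of the restriction of $\EE$ to $A(s^{1/p},1)$. By uniqueness, $\EE_1$ extends $\EE$, and the isomorphism $\sigma^*\EE_1\simeq\EE$ extends $\Phi$. We may therefore replace $s$ by $s^p$.

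By \ref{R:breaks}, an extremal $(\sigma,\nabla)$-model exists when $s$ is near $1$. If $b>0$, start from $s=\omega^{1/(bp^m)}$ with $m$ large and apply the step $m+1$ times. If $b=0$, repeat it indefinitely.
\end{proof}

\subsection{Maximality}
\begin{proposition}\label{prop:maximal}
If $(M,\Phi)$ has highest break $b>0$, it has no $(\sigma,\nabla)$-model on $A[s_b,1)$.
\end{proposition}
\begin{proof}
Suppose that $\EE$ is one. It is extremal, by Lemma~\ref{lem:dwork}, Proposition~\ref{prop:frobexists} and continuity at $s_b$. Put $c=s_b^{1/p}=\omega^{1/b}$, so that $\lambda(\EE,\rho)=\omega\rho^{-b}$ on $I=[s_b,c]$. Let $\AM$ and $\FM$ be the connection and Frobenius matrices of a basis. Horizontality gives
\[
 \AM=\bigl(p\FM\sigma(\AM)-\delta\FM\bigr)\FM^{-1}\qquad\text{on }A[c,1).
\]
Take $\varepsilon$ as in Lemma~\ref{lem:perturb}. Approximate $\AM$ on $A(I)$, and $\FM$ at the radius $c$, by Laurent polynomial matrices $\AM'$ and $\FM'$. We may arrange that $|\AM'-\AM|_\rho<\varepsilon$ on $I$, and that the matrix of rational functions
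\[
 \AM''=\bigl(p\FM'\sigma(\AM')-\delta\FM'\bigr)\FM'^{-1}
\]
satisfies $|\AM''-\AM|_c<\varepsilon$. By continuity of Gauss norms, we can fix $\rho\in(s_b,c)$ with $|\AM''-\AM|_\rho<\varepsilon$.

Let $\EE'$ be the module on $A(0,1)$ with matrix $\AM'$. Since $\AM''$ is a connection matrix of $\sigma^*\EE'\otimes F_\rho$, Lemma~\ref{lem:perturb} gives
\[
 \lambda(\sigma^*\EE',\rho)=\omega\rho^{-b}>1.
\]
The same lemma gives $\IR(\EE',\gamma)=\gamma^b$ for $s_b\le\gamma<c$. As $\rho^p<s_b$, convexity yields $\IR(\EE',\rho^p)\le\rho^{pb}$. On pulled-back sections one has $D\sigma^*w=p\,\sigma^*Dw$. Hence Lemma~\ref{lem:norm}(2) gives
\[
 \lambda(\sigma^*\EE',\rho)\ge p^{-1}\lambda(\EE',\rho^p)
 \ge p^{-1}\omega\rho^{-pb}=(\omega\rho^{-b})^p.
\]
This is a contradiction.
\end{proof}

\subsection{Modules without a Frobenius structure}
The use of $C$ to avoid a Frobenius lift on $K$ is taken from \cite{Bel26}. The Witt vector Frobenius of $C$, together with $t\mapsto t^p$, extends uniquely to a Frobenius lift on $S_E$. This lift commutes with $\Gal(E/k((t)))$ and gives a horizontal isomorphism $\sigma^*S_E\simeq S_E$; see \cite[Section~6.1]{Ked05}.

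An irreducible module trivialized by $S_E\otimes_CK$ embeds in that ring, by means of a nonzero horizontal section of its dual. It is a direct summand, because quasi-constant modules are semisimple \cite[Sections~4.2 and~4.3]{Ked05}.

\begin{proposition}\label{prop:overK}
Every quasi-unipotent module $M$ over $\RR_K$ has an extremal model over $K$ on $A(s_{b(M)},1)$.
\end{proposition}
\begin{proof}
A constant nilpotent matrix defines a module with $\IR=1$ on $A(0,1)$. By \eqref{eq:matsuda} we may therefore assume that $M$ is irreducible. Choose a trivializing extension $E$ whose inertia group acts faithfully on the horizontal sections of $M$. The inertia representation of $S_E$ is a multiple of the regular representation, so $b(S_E)=b(M)$.

Let $\mathcal S$ be the model of $S_E$ over $C$ given by Proposition~\ref{prop:frobexists}. The projector of $S_E\otimes_CK$ onto $M$ is a $K$-linear combination of horizontal endomorphisms of $S_E$. By Lemma~\ref{lem:dwork}, it extends to $\mathcal S\otimes_CK$. Its image is a model of $M$ with $\IR\ge\rho^{b(M)}$, and Lemma~\ref{lem:extremal} gives equality.
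\end{proof}

\begin{lemma}\label{lem:antequ}
If a model of a quasi-unipotent module has $\IR>\omega$, its antecedent is a model of a quasi-unipotent module.
\end{lemma}
\begin{proof}
By uniqueness of antecedents, it suffices to write each factor in \eqref{eq:matsuda} as $f_p^*$ of a quasi-unipotent module. For $U_i$, divide the connection matrix by $p$. Next, $S_E\simeq\sigma^*S_E=f_p^*S_{E'}$, where $E'$ is obtained from $E$ by applying Frobenius to the coefficients. By functoriality, the antecedent of a direct summand of $S_E\otimes_CK$ is a direct summand of $S_{E'}\otimes_CK$, and so is quasi-constant.
\end{proof}

\section{Global bases}\label{sec:bases}
We now convert a lower bound for the intrinsic radius into a basis on the whole annulus. Put $x=t^{-1}$. Let $T_s$ be the ring of series $\sum_{n\ge0}a_nx^n$ with $|a_n|s^{-n}\to0$. It is the ring of functions on the closed disc $|t|\ge s$ centered at $t=\infty$, and $\delta=-x\,d/dx$ acts on it. For $g\in T_s$ one has
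\begin{equation}\label{eq:max}
 |g|_\rho\le|g|_s\qquad(\rho\ge s).
\end{equation}

\subsection{Extension across infinity}
The next lemma uses Matsuda's canonical extension \cite{Mat02}. We repeat its construction, since $K$ need not have a Frobenius lift.

\begin{lemma}\label{lem:infinity}
Let $s\in p^{\Q}$. Every model on $A[s,1)$ of a quasi-unipotent module is the restriction of a finite free differential module over $(T_s,\delta)$.
\end{lemma}
\begin{proof}
It suffices to descend the module $M$ over $\RR_K$ to $K[x]^\dagger=\bigcup_{s'<1}T_{s'}$. Indeed, this gives a module over $T_{s'}$ that agrees with the given model on $A[s',1)$, for some $s'\in p^{\Q}$ near $1$. Gluing along the circle $|t|=s'$ produces a vector bundle on the disc $|t|\ge s$. It is free because $T_s$ is a principal ideal domain.

By \eqref{eq:matsuda}, we may assume that $M$ is quasi-constant. Let $E$ be a trivializing extension, with group $G$ and residue field $\ell$, and put $K_\ell=W(\ell)\otimes_{W(k)}K$. Then
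\[
 M=\bigl((S_E\otimes_CK)\otimes_{K_\ell}V\bigr)^G
\]
for a semilinear representation $V$ of $G$ over $K_\ell$ \cite[Lemma~4.3.2]{Ked05}. By the Katz--Gabber theorem \cite[Theorem~1.4.1]{Kat86}, $E$ extends functorially to a finite \'etale cover of $\mathbb G_m$ that is tame at $x=0$. After enlarging $E$ by a tame extension, Abhyankar's lemma shows that this cover comes from a finite \'etale algebra over $\ell[y]$, where $y^n=x$ and $p\nmid n$. The group $G$ acts on this algebra. It preserves $\ell$ and multiplies $y$ by roots of unity.

The weak completion $W(\ell)[y]^\dagger$ is henselian along $p$ \cite{Ete02}. The algebra therefore lifts, with its $G$-action, to a finite \'etale $W(\ell)[y]^\dagger$-algebra $B$. The derivation $\delta=-n^{-1}y\,d/dy$ extends uniquely to $B$. By uniqueness of \'etale lifts, $B\otimes_{W(k)[x]^\dagger}\RR_C=S_E$. Hence $(B\otimes_{W(\ell)}V)^G$ is a finite projective differential module over $K[x]^\dagger$ whose extension to $\RR_K$ is $M$.
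\end{proof}

\subsection{Orthogonal bases on a disc}
We use a graded form of the lattice lemma of \cite[Section~8.6]{Ked22}.

\begin{lemma}\label{lem:orthogonal}
Let $s\in p^{\Q}$ and let $P$ be a finite free $T_s$-module. Give $P\otimes F_s$ an $F_s$-vector space norm whose nonzero values lie in a discrete subgroup $\Gamma$ of $\mathbb R_{>0}$. Then $P$ has a $T_s$-basis $(e_i)$ such that
\[
 \Bigl|\sum_ig_ie_i\Bigr|=\max_i|g_i|_s|e_i|\qquad(g_i\in T_s).
\]
\end{lemma}
\begin{proof}
Put $\gr P=\bigoplus_{c\in\Gamma}P_{\le c}/P_{<c}$. This is a torsion-free graded module over $\gr T_s=k[\bar\varpi^{\pm1}][\bar x]$. The given norm is equivalent to a coordinate norm. Each $P_{\le c}$ is therefore finitely generated over the unit ball of $T_s$, which is noetherian because $s\in p^{\Q}$. Since $\Gamma/|K^\times|$ is finite, $\gr P$ is finitely generated.

A nonzero homogeneous element of $\gr T_s$ has an invertible leading coefficient as a polynomial in $\bar x$. Division with remainder shows that every homogeneous ideal is principal. As over a principal ideal domain, it follows that $\gr P$ has a homogeneous basis. Lifts $e_i$ of this basis satisfy the displayed identity. They generate $P$ by successive approximation, because $\Gamma$ is discrete and $T_s$ is complete.
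\end{proof}

\subsection{The connection estimate}
\begin{proposition}\label{prop:basis}
Let $b>0$, and let $s,N\in p^{\Q}$ satisfy $s<1$ and $N\ge N_b(s)$. Let $\EE$ be a model on $A[s,1)$ of a quasi-unipotent module, with $\IR(\EE,\rho)\ge\rho^b$ for all $\rho$. Then $\EE$ has a basis whose connection matrix satisfies
\[
 |\AM|_\rho\le|\varpi|^{-1}N\qquad(s\le\rho<1).
\]
If $s,N\in|K^\times|$, the factor $|\varpi|^{-1}$ can be omitted.
\end{proposition}
\begin{proof}
Let $q=p^m\ge1$ be least with $\omega s^{-bq}\ge1$. In the definition of $N_b(s)$, the ratio of the term with index $j+1$ to the term with index $j$ is $(\omega s^{-bp^j})^{p-1}$. Hence $N_b(s)=\omega q^{-1}s^{-bq}$.

Since $s^{bp^j}>\omega$ for $j<m$, we may take $m$ successive antecedents. This gives $\EE=f_q^*\EE_m$, where $\EE_m$ is defined on $A[s^q,1)$ and $\IR(\EE_m,\rho)\ge\rho^b$. By Lemmas~\ref{lem:antequ} and~\ref{lem:infinity}, $\EE_m$ extends to a differential module $P$ over $T_{s^q}$.

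Put $\lambda=qN$. Then $\lambda\ge\omega s^{-bq}\ge\lambda(\EE_m,s^q)$, so Lemma~\ref{lem:norm} gives a norm on $P\otimes F_{s^q}$ with $|D|\le\lambda$. Its values lie in the discrete group generated by $|K^\times|$, $s$ and $N$. Choose a basis $(e_i)$ by Lemma~\ref{lem:orthogonal}, and scale it so that $|\varpi|<|e_i|\le1$. If $s,N\in|K^\times|$, then $|e_i|=1$.

The connection matrix $\mathsf B$ of this basis has entries in $T_{s^q}$, and orthogonality gives
\[
 |\mathsf B_{ij}|_{s^q}|e_i|\le|De_j|\le\lambda|e_j|.
\]
Thus $|\mathsf B|_{s^q}\le|\varpi|^{-1}\lambda$, and $|\mathsf B|_{s^q}\le\lambda$ if $s,N\in|K^\times|$. By \eqref{eq:max}, the same bounds hold at all larger radii. The pulled-back basis of $\EE$ has matrix $q\mathsf B(t^q)$, and $|q|\lambda=N$.
\end{proof}

\section{Extremal models on the punctured disc}\label{sec:disc}
For $s\le s_b$ the Frobenius model is no longer available, and we construct extremal models by induction. The main tool is a local Fourier transform. Such transforms are due to Laumon \cite{Lau87}; see \cite{BE04} for formal connections and \cite{Cre12,AM15} for the $p$-adic theory. We need the transform and its inverse on annuli of arbitrary width, so we construct them directly. The alternation of transforms and twists is modeled on the Katz--Arinkin algorithm \cite{Ari10}.

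In this section we assume that $K$ contains an element $\pi$ with $\pi^{p-1}=-p$.

\subsection{A change of variable}\label{subsec:change}
Let $0\le s<1$, and let $b>0$ be rational. Let $\EE$ be a differential module of rank $r$ on $A(s,1)$ that is pure of intrinsic radius $\rho^b$ at every $\rho$. Write $\EE(I)$ for its sections over $A(I)$.

Call a compact interval $I\subset(s,1)$, possibly a point, \emph{admissible} if its endpoints lie in $p^{\Q}$ and are not of the form $\omega^{1/(bp^m)}$ with $m\ge0$. Write $J\Subset I$ if $J$ lies in the interior of $I$. We consider either of the pairs
\[
 (\tau,\kappa)=(\pi D^{-1}t,\ 1+b),\qquad
 (\tau,\kappa)=(\pi^{-1}Dt,\ 1-b),
\]
the second only when $b<1$. In both cases $[D,\tau]=\tau$.

\begin{lemma}\label{lem:tau}
If $I$ is admissible, then $D$ is bijective on $\EE(I)$. There is a constant $c_I$ such that, on $\EE(I)$,
\[
 |\tau^n|\le c_I\max_{\rho\in I}\rho^{\kappa n}\qquad(n\in\Z).
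\]
\end{lemma}
\begin{proof}
Let $\rho$ be an endpoint and put $V=\EE\otimes F_\rho$. Let $q\ge1$ be the least power of $p$ with $\lambda:=\omega\rho^{-bq}>1$. If $q>1$, admissibility gives $\lambda<p$. Taking antecedents, we can write
\[
 V=\bigoplus_{0\le i<q}t^iW,
\]
where $W$ is pure over $F_{\rho^q}$ with $\lambda(W)=\lambda$. The operator $D$ acts on $t^iW$ as $i+qD_W$. Give $W$ the norm of Lemma~\ref{lem:norm}(3), and give $V$ the norm $|\sum t^iw_i|=\max\rho^i|w_i|$.

For $0\le j<q$ and $j\ne i$, one has $|q|\lambda<|i-j|$. Thus $D-j$ is bijective on $t^iW$ and multiplies norms by $|i-j|$. The operator $D-i$ is bijective there and multiplies norms by $|q|\lambda$. Since $\binom{q-1}{i}$ is prime to $p$, the product $t^q\partial^q=\prod_{j<q}(D-j)$ multiplies all norms on $V$ by
\[
 |i!\,(q-1-i)!|\,|q|\lambda=|q!|\lambda=(\omega\rho^{-b})^q.
\]
It follows that $|\partial^n|\le c(\omega\rho^{-1-b})^n$ for all $n\in\Z$, with $c$ independent of $n$. In the two cases, $\tau^n$ equals $\pi^n\partial^{-n}$ and $\pi^{-n}t^n\partial^nt^n$ respectively. Hence $|\tau^n|\le c\rho^{\kappa n}$ on $V$.

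The space $\EE(I)$ is a closed subspace of the sum of the spaces $V$ at its endpoints. So $D$ is injective on $\EE(I)$ with closed image, and it remains to show that the image is dense. A section $w$ over an open annulus containing $A(I)$ defines an extension of the trivial module by $\EE$. This extension splits by \ref{R:split}, so $w$ lies in the image of $D$. Such sections are dense in $\EE(I)$.
\end{proof}

\begin{proposition}\label{prop:transform}
There is a differential module $\EE'$ on the annulus $s^\kappa<|u|<1$ with the following properties.
\begin{enumerate}
\item For open intervals $J\subseteq(s,1)$ there are topological isomorphisms $\EE(J)\simeq\EE'(J^\kappa)$, compatible with restriction. Under them, $\tau$ becomes multiplication by $u$, and $D$ becomes the action of $u\,d/du$.
\item $\IR(\EE',\rho^\kappa)=\rho^b$ for all $\rho\in(s,1)$.
\item $\rk\EE'=\kappa r$.
\end{enumerate}
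\end{proposition}
\begin{proof}
All compact intervals in this proof are admissible.

\smallskip\noindent\emph{Construction.}
For compact $J$, let $B_J$ be the ring of functions on $|u|\in J^\kappa$. Consider $\tau-u$ on $X_I=\EE(I)\hot_KB_J$. If $I\cap J=\emptyset$, then Lemma~\ref{lem:tau} shows that $\tau u^{-1}$ or $u\tau^{-1}$ has spectral radius less than one. In that case $\tau-u$ is bijective.

Let $J\Subset I_1\Subset I$. Cover $I$ by $I_1$ and two intervals meeting it only at its endpoints. The resulting Mayer--Vietoris sequence for the spaces $X$ is exact, as one sees by splitting Laurent series. The two outer intervals and the two endpoints are disjoint from $J$. Therefore restriction from $X_I$ to $X_{I_1}$ induces an isomorphism on the cokernels of $\tau-u$. Call the common cokernel $Y_J$.

We show that $Y_J$ is a finite $B_J$-module by the compactness argument of Cartan--Serre and Kiehl \cite{Kie67}. The map
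\[
 X_{I_1}\oplus X_I\longrightarrow X_{I_1},\qquad
 (v,w)\longmapsto(\tau-u)v+w|_{I_1},
\]
is surjective, and surjectivity of a bounded map of Banach spaces survives small perturbations. The restriction $\EE(I)\to\EE(I_1)$ is a norm limit of maps of finite rank. Replacing it by one of them gives a continuous $B_J$-linear surjection $X_{I_1}\oplus B_J^n\to X_{I_1}$ that equals $\tau-u$ on the first summand. So $Y_J$ is finitely generated. The preimage of $(\tau-u)X_{I_1}$ is closed, because submodules of $B_J^n$ are closed. By the open mapping theorem, $(\tau-u)X_{I_1}$ is closed.

Thus $Y_J$ is a finite Banach module. Right exactness of completed tensor products gives $Y_{J_1}=Y_J\otimes_{B_J}B_{J_1}$ for $J_1\subseteq J$. These modules define a coherent sheaf $\EE'$. The operator $\widetilde D=D\otimes1+1\otimes u\,d/du$ satisfies $[\widetilde D,\tau-u]=\tau-u$, so it induces a connection on $\EE'$. In particular, $\EE'$ is a vector bundle.

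\smallskip\noindent\emph{Sections and radii.}
For $H\Subset J\Subset I$ there are continuous maps
\begin{equation}\label{eq:interleave}
 \EE(I)\longrightarrow Y_J\longrightarrow\EE(H),\qquad
 v\longmapsto v\otimes1,\qquad v\otimes g\longmapsto g(\tau)(v|_H).
\end{equation}
The series $g(\tau)$ converges by Lemma~\ref{lem:tau}. Both maps match $\tau$ with $u$ and $D$ with $\widetilde D$, and their composite is restriction. The first has dense image, since $v\otimes u^n=\tau^nv\otimes1$ in $Y_J$. By density, the composite $Y_J\to\EE(H)\to Y_{J_1}$ is also restriction when $J_1\Subset H$. Passing to inverse limits proves (1).

Let $J$ be open and $0<\eta\le1$. By \eqref{eq:IR}, one has $\IR\ge\eta$ throughout $J$ if and only if $\eta_0^n\|\binom Dnv\|\to0$ for every $\eta_0\in(0,\eta)$, every section $v$ over $J$ and every continuous seminorm. This condition involves only the topological vector space of sections and the operator $D$. Hence (2) follows from (1) and continuity of the radii.

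\smallskip\noindent\emph{Rank.}
For a bounded map $f$ of Banach spaces, put
\[
 d(f)=\limsup_{z\to\infty}z^{-1}\min\{\rk g:|f-g|\le e^{-z}\}.
\]
This quantity is unchanged by passage to equivalent norms, and it does not increase when $f$ is composed with a bounded map.

Let $H\Subset I$, and let $l_-,l_+$ be the logarithmic lengths of the lower and upper components of $I\setminus H$. For a basis $(e_i)$ of $\EE$, restriction $\EE(I)\to\EE(H)$ is diagonal in the orthogonal bases $(t^ne_i)$. It multiplies norms by $e^{-nl_+}$ for $n\ge0$ and by $e^{nl_-}$ for $n<0$. The minimal rank in the definition of $d$ is the number of these factors that exceed $e^{-z}$: truncation achieves it, and any approximant is injective on the span of the corresponding vectors. With $r'=\rk\EE'$, we obtain
\[
 d\bigl(\EE(I)\to\EE(H)\bigr)=r\Bigl(\frac1{l_-}+\frac1{l_+}\Bigr),\qquad
 d(Y_I\to Y_H)=\frac{r'}{\kappa}\Bigl(\frac1{l_-}+\frac1{l_+}\Bigr).
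\]
For $H\Subset J_1\Subset J\Subset I$, the first map factors through $Y_J\to Y_{J_1}$ by \eqref{eq:interleave}, and the second factors through $\EE(J)\to\EE(J_1)$. Letting $J$ tend to $I$ and $J_1$ to $H$ gives $r\le r'/\kappa\le r$.
\end{proof}

\subsection{Frobenius on the transform}
Let $q>1$ be a power of $p$. Suppose that $\phi$ is an isometric automorphism of $K$ that lifts the $q$-power map of $k$ and fixes $\pi$. Put $\phi(t)=t^q$ and $\phi(u)=u^q$. The gamma factor in the next proof is of the kind found by Boyarsky \cite{Boy80}.

\begin{proposition}\label{prop:fourier}
Let $M$ be an absolutely irreducible quasi-constant module of rank $r$ and break $b>0$, with a Frobenius structure for $\phi$. There is an absolutely irreducible quasi-constant module $M'$ of rank $r(1+b)$ with the following property. If $M'$ has an extremal model on $A(0,1)$ over a finite extension of $K$, then so does $M$.
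\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:transform}, with $\tau=\pi D^{-1}t=\pi\partial^{-1}$, to an extremal model $\EE$ of $M$. Let $M'$ be the resulting module over the Robba ring in $u$. It has rank $r(1+b)$. As a vector space with the operator $D$, it equals $M$, and
\begin{equation}\label{eq:inverse}
 u=\pi\partial^{-1},\qquad t=\pi^{-1}Du.
\end{equation}

\smallskip\noindent\emph{Functions of $D$.}
By Amice's theorem \cite{Ami64}, a locally analytic function $g:\Z_p\to\Q_p$ has an expansion $\sum_nc_n\binom zn$ with $|c_n|\eta^{-n}\to0$ for some $\eta<1$. By \eqref{eq:IR}, the series $g(D)=\sum_nc_n\binom Dn$ defines a continuous operator on the sections of $\EE$ over $A(\rho,1)$ once $\rho^b>\eta$. The norm $\max_n|c_n|\eta^{-n}$ is submultiplicative and is invariant under $z\mapsto z-1$. Polynomial approximation therefore shows that $g\mapsto g(D)$ is a ring action on $M$, and that $g(D)t^{-1}=t^{-1}g(D-1)$.

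\smallskip\noindent\emph{The Frobenius structure.}
For integers $n\ge0$, put
\[
 h_q(n)=\pi^{(q-1)n}\,\frac{n!}{(qn)!}.
\]
In terms of Morita's gamma function, $h_p(n)=(-1)^{(p+1)n}/\Gamma_p(pn)$. Moreover $h_q(n)=\prod_{1\le p^i<q}h_p(p^in)$. Since $\Gamma_p$ is locally analytic with unit values \cite{Mor75}, $h=h_q$ extends to a locally analytic function $\Z_p\to\Z_p^\times$. It satisfies
\[
 qz(qz-1)\cdots(qz-q+1)\,h(z)=\pi^{q-1}z\,h(z-1).
\]
Regard the Frobenius structure of $M$ as a semilinear operator $\Phi$. Then $\Phi t=t^q\Phi$ and $D\Phi=q\Phi D$. Put $\Phi'=\Phi\,h(D)$. For $i\ge0$,
\begin{equation}\label{eq:derivphi}
 \partial^i\Phi'=t^{-i}\Phi\prod_{0\le j<i}(qD-j)\,h(D).
\end{equation}
Taking $i=q$ gives
\[
 \partial^q\Phi'=\pi^{q-1}\Phi\,t^{-1}h(D-1)D=\pi^{q-1}\Phi'\partial.
\]
Thus $\Phi'u=u^q\Phi'$. Also $D\Phi'=q\Phi'D$. By continuity, $\Phi'$ defines a horizontal map $\phi^*M'\to M'$.

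The operators $h(D)$ and $qD-j$, for $0<j<q$, are bijective because the reciprocal functions are locally analytic. The operator $D$ is bijective by Lemma~\ref{lem:tau}. By \eqref{eq:derivphi}, the image of $\phi^*M'\to M'$ contains $\sum_{0\le i<q}t^{-i}\Phi(M)=M$. A surjection between free modules of equal finite rank is an isomorphism. So $M'$ has a Frobenius structure, and it is quasi-unipotent by the local monodromy theorem.

\smallskip\noindent\emph{Irreducibility.}
A horizontal endomorphism of $M'$ is continuous and commutes with $t$, by \eqref{eq:inverse}. It is therefore a horizontal endomorphism of $M$, hence a scalar. The same holds after any finite coefficient extension. In \eqref{eq:matsuda} for $M'$ there is then a single summand, and its unipotent factor has rank one. Thus $M'$ is quasi-constant and absolutely irreducible.

\smallskip\noindent\emph{The inverse transform.}
By Proposition~\ref{prop:transform}(2), the break of $M'$ is $b'=b/(1+b)<1$. Extend $K$, and let $\FF'$ be an extremal model of $M'$ on $0<|u|<1$. It is pure by Lemma~\ref{lem:extremal}. Apply Proposition~\ref{prop:transform} to $\FF'$, with $\tau=\pi^{-1}Du$ and $\kappa=1-b'=1/(1+b)$. This gives a module $\FF$ on $A(0,1)$ with $\IR(\FF,\rho)=\rho^{b'/\kappa}=\rho^b$.

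For $\rho$ near $1$, the sections of $\FF$ and of $\EE$ over $A(\rho,1)$ are both identified with the sections of $\FF'$ over $\rho^{1+b}<|u|<1$. These identifications respect the topology and $D$. By \eqref{eq:inverse}, the coordinate acts in the same way on both. Hence $\FF$ is a model of $M$.
\end{proof}

\subsection{Rank-one twists}
Lowering an integral break by a rank-one twist is a standard step in the proof of the monodromy theorem; compare \cite{Meb02}. Here we also need to control the twisting module on the punctured disc.

\begin{lemma}\label{lem:twist}
Let $M$ be an absolutely irreducible quasi-constant module whose break $b$ is a positive integer. After a finite coefficient extension, there is a rank-one quasi-constant module $L$ with $b(M\otimes L)<b$ that has a model $\LL$ on $A(0,1)$ satisfying $\IR(\LL,\rho)\ge\rho^b$.
\end{lemma}
\begin{proof}
Write $b=np^m$ with $p\nmid n$. Put $\pi_0=\pi$, and adjoin $\pi_1,\dots,\pi_m$ with $\pi_{j+1}^p+p\pi_{j+1}=\pi_j$. Then $|\pi_j|=\omega^{1/p^j}$. For a Teichm\"uller unit $a$, let $\LL$ have a generator $e$ with
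\[
 De=ge,\qquad g=-n\sum_{j=0}^m\pi_{m-j}(at^{-n})^{p^j}.
\]
This is the module attached to a $\pi$-exponential. It has a Frobenius structure over $C(\pi_m)$ by \cite[Theorem~2.5]{Pul07}, so the corresponding module $L$ over $\RR$ is quasi-constant.

The $j$th term of $g$ has norm $(\omega\rho^{-b})^{p^{j-m}}$. For $\rho<\omega^{1/b}$ the last term strictly dominates, and $\IR(\LL,\rho)=\rho^b$ by \ref{R:cyclic}. Since $\IR(\LL,\rho)\to1$ as $\rho\to1$, convexity gives $\IR(\LL,\rho)\ge\rho^b$ everywhere.

It remains to choose $a$. Let $\EE$ be the extremal model of $M$ on $A(s_b,1)$ from Proposition~\ref{prop:overK}, and let $r$ be its rank. Fix $\rho\in(s_b,\omega^{1/b})$ outside $p^{\Q}$, so that $F_\rho$ has residue field $k$. Let $v$ and $P$ be as in \ref{R:cyclic} for $\EE\otimes F_\rho$. Put $\theta=\pi t^{-b-1}$ and $\mu=|\theta|_\rho>\rho^{-1}$. By purity, every root of $P$ has absolute value $\mu$. Thus $\theta^{-r}P(\theta T)$ reduces to a monic polynomial in $k[T]$ with nonzero constant term. Enlarge $k$ and choose $a$ so that $n\bar a^{p^m}$ is a root of this polynomial. Then $|P(-g/t)|_\rho<\mu^r$.

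The vector $v\otimes e$ is cyclic and is killed by $P(\partial-g/t)$. Since $d/dt$ has norm less than $\mu$, the constant coefficient of this operator differs from $P(-g/t)$ by an element of norm less than $\mu^r$. That coefficient therefore has norm less than $\mu^r$. By \ref{R:cyclic}, the subsidiary radii of $\EE\otimes\LL$ at $\rho$ are not all equal to $\rho^b$.

On the other hand, $\IR(\EE\otimes\LL,\gamma)\ge\gamma^b$ at every radius $\gamma$, so $b(M\otimes L)\le b$. If equality held, $\EE\otimes\LL$ would be an extremal model of an irreducible module, contrary to Lemma~\ref{lem:extremal}.
\end{proof}

\subsection{The induction}
\begin{proposition}\label{prop:disc}
After a finite coefficient extension, every quasi-unipotent module has an extremal model on $A(0,1)$.
\end{proposition}
\begin{proof}
We make finite coefficient extensions freely. By \eqref{eq:matsuda} and semisimplicity, we may assume that $M$ is absolutely irreducible and quasi-constant. We may also assume that it corresponds to an absolutely irreducible linear representation $V$ of $G=\Gal(E/k((t)))$, with $E/k((t))$ totally ramified. We argue by induction on $\nu=v_p(\rk M)$, for all coefficient fields at once.

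\smallskip\noindent\emph{Reduction to rank $p^\nu$.}
The wild inertia subgroup of $G$ is a normal $p$-subgroup with cyclic quotient of order prime to $p$. By \cite[Theorem~6.22]{Isa76}, as in \cite[Section~2.3]{Bel26}, $V$ is induced from a representation of a subgroup containing wild inertia whose restriction to wild inertia is irreducible. Hence $M=f_{n*}M_1$, where $p\nmid n$ and $M_1$ is absolutely irreducible of rank $p^\nu$. Pushforward by $f_n$ takes extremal models to extremal models. We may therefore assume that $\rk M=p^\nu$.

\smallskip\noindent\emph{Reduction to a nonintegral break.}
Suppose that $b=b(M)$ is a positive integer, and take $L$ as in Lemma~\ref{lem:twist}. Tensoring an extremal model of $M\otimes L$ with $\LL^\vee$ gives a model of $M$ with $\IR\ge\rho^b$, which is extremal. So we may replace $M$ by $M\otimes L$. After finitely many such steps, $b=0$ or $b\notin\Z$. The case $b=0$ is covered by Proposition~\ref{prop:overK}. Since $p^\nu b\in\Z$, this completes the proof when $\nu=0$. In the remaining case, $v_p(b)<0$.

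\smallskip\noindent\emph{The transform.}
Let $E$, $G$ and $V$ now refer to the module just obtained, and put $d=p|G|$. By Brauer's theorem, $V$ is defined over $\Q_p(\mu_d)$, a field which contains $\pi$. After enlarging $K$, we may therefore descend $M$ to $C(\mu_d)$. Some power of the Witt vector Frobenius extends to an automorphism $\phi$ of $C(\mu_d)$ fixing $\mu_d$. Its action on $S_E\otimes_CC(\mu_d)$ commutes with $G$, so it gives the descended module a Frobenius structure.

Proposition~\ref{prop:fourier} now reduces the assertion for $M$ to the assertion for $M'$. Since
\[
 v_p(\rk M')=\nu+v_p(1+b)<\nu,
\]
the induction hypothesis applies.
\end{proof}

\section{Assembly of the main theorems}\label{sec:assembly}
\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
The number $N_b(s)$ lies in $p^{\Q}$, and an extremal model of $M$ satisfies $\IR\ge\rho^b$.

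For (1), extend $K$ so that Proposition~\ref{prop:disc} applies and $s,N_b(s)\in|K^\times|$. Restrict the extremal model to $A[s,1)$ and apply Proposition~\ref{prop:basis} with $N=N_b(s)$.

For (2), we have $s>s_b\ge s_{b(M)}$. Proposition~\ref{prop:overK} gives an extremal model on $A[s,1)$ over $K$, and Proposition~\ref{prop:basis} gives both assertions.

Part (3) follows from Proposition~\ref{prop:lower}, applied to the basis on the circle $|t|=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $s>s_b$, restrict the model of Proposition~\ref{prop:frobexists}. A model with $s\le s_b$ would restrict to $A[s_b,1)$, which Proposition~\ref{prop:maximal} excludes. Uniqueness follows from Lemma~\ref{lem:dwork}, applied to the identity of $M$ in both directions. The model is extremal, so Proposition~\ref{prop:basis} supplies the bases.
\end{proof}

\subsection{Scope of the constants}
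The condition $s\in p^{\Q}$ does not affect the infimum. Proposition~\ref{prop:lower} holds for real $s$, and a witness for a slightly smaller radius restricts to $A[s,1)$. So if $b=b(M)>0$, then for every real $s\in(0,1)$ the infimum of the admissible $N$, over all finite coefficient extensions, is $N_b(s)$.

The coefficient extension in Theorem~\ref{thm:A}(1) cannot be omitted. If $s\in|K^\times|$, every nonzero Gauss norm at $s$ lies in $|K^\times|$, whereas $N_b(s)$ need not. An example is $K=\Q_p$ with $p$ odd, $b=1$ and $s=1/p$. For $b=b(M)$ and $s\in|K^\times|$ with $s>s_b$, Proposition~\ref{prop:lower} and Theorem~\ref{thm:A}(2) show that the best constant over $K$ is the least element of $|K^\times|$ that is at least $N_b(s)$.

We do not know whether Theorem~\ref{thm:A}(2) remains true for $s\le s_b$. In that range our proof adjoins the parameters $\pi_j$ and the values of the monodromy characters, and we have not shown that the resulting model descends to $K$.

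\end{document}
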